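\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\SH{{\rm SH}}
\def\GM{\bar{\mathcal G}_M}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Universality of the symplectic Banach-Mazur distance]{Universality of the symplectic Banach-Mazur distance on Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

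\begin{abstract}
Let $M$ be any closed manifold of dimension at least two, and compare Riemannian metrics on $M$ by the symplectic Banach-Mazur distance between their unit codisc bundles. We prove that every separable metric space embeds quasi-isometrically, with universal constants, into the space of metrics of unit volume and bounded diameter. Up to quasi-isometry no other space embeds. Stojisavljevi\'c and Zhang had obtained a ray for $S^2$ and finite dimensional quasi-flats for orientable surfaces of positive genus. If $M$ is simply connected and of dimension at least four, we also construct quasi-flats of every rank for the coarse distance, which allows arbitrary symplectic embeddings. They are detected by sweepouts with coefficients in different prime fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symplectic Banach-Mazur distance, proposed by Ostrover and Polterovich, records how much two domains must be rescaled before each embeds symplectically into the other. Its large-scale geometry was first explored by means of barcodes, in \cite{SZ} for cotangent bundles of surfaces and in \cite{Ush} for $\C^n$. Later work on this distance has used ECH capacities \cite{CGH}, the shape invariant \cite{RZ,ZZ,HZ} and domains built from Hamiltonian flows \cite{FZ}. Here we consider unit codisc bundles of Riemannian metrics, and we determine which metric spaces can be found among them on the large scale.

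\subsection{Three distances}

Throughout, $M$ is a closed, connected manifold of dimension $n\geq 2$. Let $\mathcal C_M$ be the set of compact, fiberwise star-shaped domains in $T^*M$ whose boundary is smooth and transverse to the radial vector field. We write $CU$ for the fiberwise rescaling of $U$ by $C>0$. An embedding $\phi$ between such domains is {\it Liouville} if $\phi^*\lambda_{can}-\lambda_{can}$ is exact.

\begin{dfn}[\cite{SZ,Ush}]
Let $U,V\in\mathcal C_M$. The {\it symplectic Banach-Mazur distance} $d_{SBM}(U,V)$ is the infimum of $\ln C$ over all $C\geq1$ for which there are Liouville embeddings $C^{-1}U\to V\to CU$ with two properties. They act trivially on free homotopy classes of loops. Moreover their composition, as well as the composition $C^{-1}V\to U\to CV$ of the rescaled maps, is {\it unknotted}, that is, isotopic to the inclusion through Liouville embeddings.

The {\it coarse distance} $d_{BM}(U,V)$ is the infimum of $\ln C$ over all $C\geq 1$ for which there are symplectic embeddings $C^{-1}U\to V$ and $C^{-1}V\to U$.
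\end{dfn}

We identify a Riemannian metric $g$ with its unit codisc bundle $U_g\in\mathcal C_M$, so that $U_{C^2g}=CU_g$. The {\it Riemannian Banach-Mazur distance} $d_{RBM}(g,g')$ is the infimum of $\ln C$ such that $C^{-1}g\leq\varphi^*g'\leq Cg$ for some $\varphi\in{\rm Diff}_0(M)$. All three are pseudo-metrics, and by lifting $\varphi$ to $T^*M$ one gets \cite[Proposition 2.8]{SZ}
\begin{equation}\label{chain}
d_{BM}(g,g')\leq d_{SBM}(g,g')\leq \tfrac12\, d_{RBM}(g,g').
\end{equation}
We adopt the normalization of \cite{SZ}, namely
\[ \GM=\{g \mid \Vol_g(M)=1,\ \diam(M,g)\leq 100\}. \]

\subsection{Large-scale geometry of $\GM$}

A map $\Phi$ between pseudo-metric spaces is a {\it quasi-isometric embedding} if $A^{-1}d(x,y)-B\leq d(\Phi(x),\Phi(y))\leq Ad(x,y)+B$ for some constants $A,B$. If its source is $(\R^N,|\cdot|_\infty)$, we speak of a {\it quasi-flat of rank $N$}. We address two questions.
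\begin{itemize}
\item[\textbf{(A)}] Which metric spaces embed quasi-isometrically into $(\GM,d_{SBM})$?
\item[\textbf{(B)}] How much of this geometry is still seen by $d_{BM}$?
\end{itemize}

The main theorem of Stojisavljevi\'c and Zhang \cite[Theorem 1.11]{SZ} gives a ray in $(\GM,d_{SBM})$ for $M=S^2$. For orientable surfaces of positive genus it gives quasi-flats of every rank $N$, with constants that grow with $N$. They conjectured that domains of fixed volume in $T^*S^2$ also form quasi-flats of every rank \cite[Conjecture 1.13]{SZ}. Cristofaro-Gardiner and Hind \cite{CGH} found quasi-flats of every rank in $\mathcal C_{S^2}$, even for $d_{BM}$; their domains are not required to be codisc bundles or to have fixed volume. Quasi-flats of star-shaped domains over tori are given in \cite{RZ,ZZ}. We know of no earlier result on $\GM$ beyond \cite{SZ}. Our main result is the following.

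\begin{theorem}\label{main}
Let $M$ be a closed, connected manifold of dimension at least $2$, and let $(X,d)$ be a separable metric space. There is a map $\Phi:X\to\GM$ such that for all $x,y\in X$
\[ \tfrac13\, d(x,y)-6\leq d_{SBM}(\Phi(x),\Phi(y))\leq\tfrac12\, d_{RBM}(\Phi(x),\Phi(y))\leq d(x,y)+1. \]
Given $\varepsilon>0$ and any metric $g_0$ of volume $1$ and diameter less than $100$, one can arrange that every $\Phi(x)$ is conformal to $g_0$ and has distance function $\varepsilon$-close to that of $g_0$.
\end{theorem}

In particular $\bar{\mathcal G}_{S^2}$ contains quasi-flats of all ranks, with constants independent of the rank, as well as quasi-isometric copies of $\ell^2$ and $C[0,1]$. The theorem answers question \textbf{(A)} completely.

\begin{cor}\label{char}
A metric space embeds quasi-isometrically into $(\GM,d_{SBM})$ if and only if it is quasi-isometric to a separable one. The same holds for $(\mathcal C_M,d_{SBM})$ and $(\GM,d_{RBM})$.
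\end{cor}

\begin{remark}
The assumption $n\geq2$ is necessary, since all circles of length one are isometric. So is an additive constant. Indeed, by the Arzel\`a-Ascoli theorem each of the three spaces above is a countable union of totally bounded sets. By Baire's theorem it therefore contains no bi-Lipschitz copy of an infinite dimensional Banach space.
\end{remark}

Theorem \ref{main} follows from two propositions. The first, proved in the Appendix, is a variant of Aharoni's embedding of separable metric spaces into $c_0^+$ \cite{Aha}. The constant $3$ goes back to Assouad and Pelant, see \cite{KL}.

\begin{prop}\label{coordinates}
For a separable metric space $(X,d)$ there are numbers $R_j>0$ and $1$-Lipschitz functions $f_j:X\to[0,R_j]$, $j\in\N$, with the following properties.
\begin{itemize}
\item[(1)] At each point only finitely many $f_j$ are non-zero.
\item[(2)] If $d(x,y)\geq3$, then for some $j$ one of $f_j(x),f_j(y)$ is zero and the other is at least $\frac13d(x,y)-2$.
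\end{itemize}
\end{prop}

\begin{prop}\label{wells}
Fix a metric $g_0$ on $M$ and positive numbers $\varepsilon,R_1,R_2,\ldots$. To every finitely supported sequence $s$ with $0\leq s_j\leq R_j$ one can assign a metric $g_s=e^{2u_s}g_0$ such that the following holds.
\begin{itemize}
\item[(1)] $\max|u_s-u_{s'}|\leq|s-s'|_\infty$.
\item[(2)] The volume and the distance function of $g_s$ are $\varepsilon$-close to those of $g_0$.
\item[(3)] If $s'_j=0$, then $d_{SBM}(g_s,g_{s'})\geq s_j-3$.
\end{itemize}
\end{prop}

As in \cite{SZ}, the lower bound comes from a short loop that is hard to deform, and hence from a long bar in a barcode. We trap the loop in a {\it well} around a small circle in a coordinate chart, so the topology of $M$ plays no role. The $j$-th well has its own length scale. Its depth is bounded in advance by $R_j$, which lets us separate the scales so far that different wells cannot be confused.

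\begin{remark}
Storing different coordinates in widely separated bars is an idea used for abstract persistence diagrams in \cite{BW,MV}. An analogue of Theorem \ref{main} for Hofer's metric on ${\rm Ham}(S^2)$ is due to Polterovich and Shelukhin \cite{PS}.
\end{remark}

\subsection{Removing the unknottedness condition}

Stability of barcodes relies on unknottedness, so the method above says nothing about question \textbf{(B)}. The coarse quasi-flats of \cite{CGH} come from ECH, which is a four dimensional theory. In higher dimensions, the flats of \cite[Section 2.2]{ZZ} use the first cohomology of the torus and a distance defined by exact, $H^1$-trivial embeddings. Our second result concerns arbitrary symplectic embeddings over simply connected manifolds.

\begin{theorem}\label{coarse}
Let $M$ be closed and simply connected, of dimension at least $4$, and let $N\in\N$. There are a constant $C$ and a map $\Psi:[0,\infty)^N\to\GM$ such that for all $x,y$
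\[ |x-y|_\infty-C\leq d_{BM}(\Psi(x),\Psi(y))\leq\tfrac12\, d_{RBM}(\Psi(x),\Psi(y))\leq|x-y|_\infty+C. \]
In particular, $(\GM,d_{BM})$ contains quasi-flats of every rank.
\end{theorem}

The last sentence follows by composing with the bi-Lipschitz map $\R^N\to[0,\infty)^{2N}$ which records positive and negative parts. The obstruction behind the theorem is Birkhoff's min-max length $w_p$, taken with coefficients in $\F_p$. We show that it is monotone under symplectic embeddings, and that its values at finitely many large primes can be prescribed independently, up to bounded factors.

\begin{remark}
Primes were used to distinguish symplectic structures by Abouzaid and Seidel \cite{ASe}. The dependence of spectral invariants and capacities on coefficients is studied in \cite{KS,Deu}. Our proof of monotonicity is modelled on the dilations of Seidel and Solomon \cite{SS}.
\end{remark}

\begin{remark}
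We do not know whether the factor $\frac13$ in Theorem \ref{main} can be replaced by $1$. Our answer to \textbf{(B)} is partial. We do not know whether $(\GM,d_{BM})$ contains every separable metric space, and Theorem \ref{coarse} leaves out $S^2$, $S^3$ and manifolds which are not simply connected.
\end{remark}

\section{Symplectic invariants from the loop space}

This section contains all the symplectic input. Let $S^1=\R/\Z$ and let $\Lambda M$ be the space of $W^{1,2}$ loops in $M$. Put
\[ \|\gamma\|_g=\Big(\int_0^1|\dot\gamma|_g^2\,dt\Big)^{1/2},\qquad \Lambda_g^a=\{\gamma\in\Lambda M \mid \gamma\text{ is contractible},\ \|\gamma\|_g<a\}. \]
The length of a loop satisfies $L_g(\gamma)\leq\|\gamma\|_g$. Recall that bumpy metrics, those with non-degenerate closed geodesics, are dense.

\subsection{Counting components}

For $0<a\leq b$ let $r_g(a,b)$ be the number of path components of $\Lambda^b_g$ which meet $\Lambda_g^a$. This number is non-decreasing in $a$ and non-increasing in $b$.

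\begin{prop}\label{stability}
If $d_{SBM}(g,g')<\delta$ and $e^{2\delta}a\leq b$, then
\[ r_g(a,b)\leq r_{g'}(e^\delta a,e^{-\delta}b). \]
\end{prop}

\begin{proof}
We use two results of \cite{SZ} for bumpy metrics, in degree zero and for contractible loops. By \cite[Theorem 4.6]{SZ}, filtered symplectic homology $\SH_0^a(U_g;\Z_2)$ is isomorphic as a persistence module to $H_0(\{\|\gamma\|_g\leq a\};\Z_2)$. By \cite[Theorem 1.6]{SZ}, in the parameter $\ln a$, the bottleneck distance between the barcodes of $g$ and $g'$ is at most $d_{SBM}(g,g')$.

The base is orientable in \cite{SZ}, but this serves only to grade the orbits; see \cite[Remark 1.9]{SZ} and, for the isomorphism over non-orientable manifolds, \cite{SW,Abo15}. Contractible orbits are graded by spanning discs on any $M$, and symplectic embeddings preserve this grading. So both results apply to every $M$ in our situation.

For closed sublevel sets, $r_g(a,b)$ counts the bars containing $[\ln a,\ln b]$. In a $\delta'$-matching with $\delta'<\delta$ these bars cannot be erased. They are thus matched with distinct bars containing $[\ln a+\delta',\ln b-\delta']$. Passing from closed to open sublevel sets, or from a given metric to a nearby bumpy one, changes the parameters by factors arbitrarily close to $1$. This is absorbed by the strict inequality $d_{SBM}(g,g')<\delta$.
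\end{proof}

\subsection{Widths modulo $p$}\label{ss-widths}

In this subsection $M$ is simply connected. Let $k$ be the least positive degree with $H_k(M;\Q)\neq0$. Then $k\geq2$, and Poincar\'e duality gives $k\leq n/2$ or $k=n$. By the rational Hurewicz theorem we may fix $\xi\in\pi_k(M)$ whose homology class has infinite order. Call an odd prime $p$ {\it good} if $H_*(M;\Z)$ has no $p$-torsion and the class of $\xi$ in $H_k(M;\F_p)$ is non-zero. All but finitely many primes are good. We fix a good prime and use coefficients in $\F_p$.

Let $e:S^1\times\Lambda M\to M$ be the map $e(t,\gamma)=\gamma(t)$, and define
\[ \tau:H_{k-1}(\Lambda M)\to H_k(M),\qquad \tau(z)=e_*([S^1]\times z). \]
This is an isomorphism. Indeed, $\tilde H_j(M)=0$ for $j<k$. By the Serre spectral sequence, the map $H_{k-1}(\Omega M)\to H_{k-1}(\Lambda M)$ is onto, and its composition with $\tau$, the homology suspension, is bijective.

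\begin{dfn}
The {\it width of $g$ modulo $p$} is
\[ w_p(g)=\inf\{a \mid H_{k-1}(\Lambda_g^a)\to H_{k-1}(\Lambda M)\text{ is non-zero}\}. \]
\end{dfn}

Note that $w_p(C^2g)=Cw_p(g)$, and that $g\leq g'$ implies $w_p(g)\leq w_p(g')$.

We need the following known properties of symplectic homology over $\F_p$. Orientations are twisted by the background class $w_2(M)$, so there is no twist if $M$ is spin.
\begin{itemize}
\item[(V1)] For bumpy $g$, the graded persistence modules $\SH^a_*(U_g)$ and $H_*(\Lambda^a_g)$ are isomorphic, up to the convention at the endpoints of bars \cite{AS,SW,CHO}. For small $a>0$ one has $\SH_*^a(U_g)=H^{n-*}(U_g)$.
\item[(V2)] There is an isomorphism between $\SH_*(U_g)=\varinjlim\SH^a_*(U_g)$ and $H_*(\Lambda M)$ taking the pair-of-pants product to the loop product $\bullet$, and the BV operator to the operator $\Delta$ given by rotation of loops \cite{Abo15}, \cite[Theorem 6.17]{LO}.
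\item[(V3)] A Liouville embedding $\phi:U\to\Int V$ which preserves the background class induces Viterbo's transfer $\phi_!:\SH_*^a(V)\to\SH_*^a(U)$. It is a morphism of graded persistence modules, it equals $\phi^*$ for small $a$, and in the limit it commutes with the product and with $\Delta$ \cite{Vit,Rit,SS}.
\item[(V4)] A closed, connected, exact Lagrangian in $T^*M$ projects to $M$ by a homotopy equivalence \cite{Abo12,Kra}.
\end{itemize}

\begin{prop}\label{monotone}
If $U_g$ embeds symplectically into $CU_{g'}$, then $w_p(g)\leq Cw_p(g')$.
\end{prop}

\begin{proof}
By scaling and approximation we may assume that $C=1$, that both metrics are bumpy, and that the embedding $\phi$ lands in the interior of $U_{g'}$. It is Liouville because $H^1(M;\R)=0$. By (V4) it is a homotopy equivalence, and so it preserves $w_2(M)$. In view of (V1) and (V3), it suffices to show that $\phi_!:\SH_{k-1}(U_{g'})\to\SH_{k-1}(U_g)$ is injective.

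Since $\Lambda M$ is connected, (V1) shows that $\SH_0$ is one dimensional and spanned by the image of $H^n$. As $\phi^*$ is bijective, $\phi_!$ is bijective on $\SH_0$. Now take $0\neq z\in\SH_{k-1}(U_{g'})$ and regard it as a class in $H_{k-1}(\Lambda M)$ by (V2). Evaluation at the base point sends $\Delta z$ to $\tau(z)\neq0$, and it takes the loop product to the intersection product. Choose $\beta\in H_{n-k}(M)$ whose intersection number with $\tau(z)$ is non-zero, and view $\beta$ as a class of constant loops. Then $\Delta z\bullet\beta\neq0$ in $\SH_0(U_{g'})$. Therefore
\[ \Delta(\phi_!z)\bullet\phi_!\beta=\phi_!(\Delta z\bullet\beta)\neq0, \]
and so $\phi_!z\neq0$.
\end{proof}

\section{Proofs of Proposition \ref{wells} and Theorem \ref{main}}

\subsection{Nested wells}

Let $\Gamma\subset\R^2\times\{0\}\subset\R^n$ be the circle of radius $4$ centered at the origin. Fix a smooth function $\chi:\R^n\to[-1,1]$ such that
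\[ \chi(q)=\begin{cases}-1&\text{if } q\in\Gamma,\\ 1&\text{if } 1\leq\dist(q,\Gamma)\leq2,\\ 0&\text{if } \dist(q,\Gamma)\geq3.\end{cases} \]
It is supported in $\{1\leq|q|\leq7\}$. Choose normal coordinates $q$ for $g_0$ around some point. Take $\rho_0>0$ so small that $\frac12|v|\leq|v|_{g_0}\leq2|v|$ for all tangent vectors $v$ over $\{|q|\leq\rho_0\}$. For radii $\rho_1,\rho_2,\ldots$ we set
\[ u_s(q)=\sum_{j\geq1}s_j\,\chi(q/\rho_j),\qquad g_s=e^{2u_s}g_0. \]
The sum is finite, so $g_s$ is smooth. We choose the radii one after another, subject to two conditions.
\begin{itemize}
\item[(R1)] $28\rho_je^{2R_j}\leq\rho_{j-1}$.
\item[(R2)] If $s_i=0$ for all $i\geq j$, then the injectivity radius of $g_s$ exceeds $3\rho_j$.
\end{itemize}
The metrics in (R2) form a compact smooth family which depends only on $\rho_1,\ldots,\rho_{j-1}$. Hence both conditions hold once $\rho_j$ is small enough. By (R1), the functions $\chi(q/\rho_j)$ have disjoint supports and
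\begin{equation}\label{tail}
\sum_{i>j}14\rho_ie^{2R_i}\leq\rho_j\qquad\text{for all } j\geq0.
\end{equation}
The next lemma says that the wells beyond the $j$-th are negligible at scale $\rho_j$.

\begin{lemma}\label{negligible}
Let $g=g_s$ and $j\geq0$, and let $g'$ be obtained by setting $s_i=0$ for all $i>j$.
\begin{itemize}
\item[(1)] $d_{g'}\leq d_g+\rho_j$.
\item[(2)] A minimizing $g'$-geodesic $\sigma:[0,1]\to M$ of $g'$-length $\ell$ satisfies $\|\sigma\|_g^2\leq\ell(\ell+\rho_j)$. In particular $d_g\leq d_{g'}+\rho_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i>j$ we have $g'=g_0$ on the ball $B_i=\{|q|\leq7\rho_i\}$, so $B_i$ has $g'$-diameter at most $14\rho_i$. Outside $B_{j+1}$ we have $g=g'$. Given a $g$-minimizing path, replace the part between its first and last visits to $B_{j+1}$ by two radii. This proves (1).

Write $g=e^{2v}g'$. Since $\sigma$ is minimizing, the part of $\sigma$ in $B_i$ has $g'$-length at most $14\rho_i$. Integrating with respect to $g'$-arclength and using \eqref{tail}, we get
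\[ \|\sigma\|_g^2=\ell\int_\sigma e^{2v}\leq\ell\Big(\ell+\sum_{i>j}14\rho_ie^{2R_i}\Big)\leq\ell(\ell+\rho_j). \qedhere\]
\end{proof}

\subsection{Analyzing loops at scale $\rho_j$}

Fix $j\geq1$ and write $\rho=\rho_j$ and $g=g_s$.

\begin{lemma}\label{trapped}
If $s_j\geq3$, then $r_g(60e^{-s_j}\rho,\,e^{s_j}\rho)\geq2$.
\end{lemma}

\begin{proof}
Let $b=e^{s_j}\rho$ and $T=\{\dist(q,\rho\Gamma)\leq2\rho\}\cong S^1\times D^{n-1}$. Let $\mathcal O$ be the set of loops in $\Lambda^b_g$ which lie in $T$ and are not contractible in $T$. It is closed in $\Lambda_g^b$.

Suppose that $\gamma\in\mathcal O$ touches $\partial T$, and consider the layer $\{\rho\leq\dist(q,\rho\Gamma)\leq2\rho\}$. If $\gamma$ stays in the layer, its Euclidean length is at least $4\pi\rho$, because its projection to $\R^2$ winds around a disc of radius $2\rho$. Otherwise $\gamma$ crosses the layer twice. In both cases it has Euclidean length at least $2\rho$ inside the layer, where $g=e^{2s_j}g_0$. Thus $\|\gamma\|_g\geq L_g(\gamma)\geq b$, a contradiction.

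It follows that $\mathcal O$ is also open, so it is a union of components of $\Lambda_g^b$. It contains no constant loop. It does contain the circle $\rho\Gamma$, which is contractible in $M$ and satisfies $\|\rho\Gamma\|_g\leq16\pi e^{-s_j}\rho<60e^{-s_j}\rho$.
\end{proof}

\begin{lemma}\label{free}
If $s_j=0$, then $r_g(4\rho,8\rho)=1$.
\end{lemma}

\begin{proof}
Let $g'$ be as in Lemma \ref{negligible}. Since $s_j=0$, its injectivity radius exceeds $3\rho$ by (R2). Let $\gamma\in\Lambda_g^{4\rho}$. For $\lambda\in[0,1]$ we have $d_g(\gamma(\lambda),\gamma(0))<2\rho$, hence $d_{g'}(\gamma(\lambda),\gamma(0))<3\rho$. The minimizing $g'$-geodesic $\sigma_\lambda$ from $\gamma(\lambda)$ to $\gamma(0)$ is therefore unique and depends continuously on $\lambda$. By Lemma \ref{negligible}, $\|\sigma_\lambda\|_g^2\leq12\rho^2$. Define
\[ \gamma_\lambda(t)=\begin{cases}\gamma(2\lambda t)&\text{for } 0\leq t\leq\frac12,\\ \sigma_\lambda(2t-1)&\text{for } \frac12\leq t\leq1.\end{cases} \]
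Then $\|\gamma_\lambda\|_g^2\leq2\|\gamma\|_g^2+2\|\sigma_\lambda\|_g^2<56\rho^2$, so $\lambda\mapsto\gamma_\lambda$ is a path in $\Lambda_g^{8\rho}$. The loop $\gamma_0$ is constant. The loop $\gamma_1$ is joined to $\gamma$ by the loops $t\mapsto\gamma(\min\{ct,1\})$, $1\leq c\leq2$, whose squared norms are $c\|\gamma\|_g^2<32\rho^2$. Thus $\gamma$ lies in the component of $\Lambda_g^{8\rho}$ which contains the constant loops.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{wells}]
Property (1) holds because $|\chi|\leq1$ and the supports are disjoint. Lemma \ref{negligible} with $j=0$ gives $|d_{g_s}-d_{g_0}|\leq\rho_0$. The volumes of $g_s$ and $g_0$ differ by at most a dimensional constant times $\sum_{j\geq1}(\rho_je^{R_j})^n$, and this sum is at most $\rho_0^n$ by \eqref{tail}. So (2) holds if $\rho_0$ is small.

For (3), suppose that $s'_j=0$ and $d_{SBM}(g_s,g_{s'})<s_j-3$. We apply Lemma \ref{trapped}, Proposition \ref{stability} with $\delta=s_j-3$, and Lemma \ref{free}. Since $60e^{-3}<4$ and $e^3>8$, they give
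\[ 2\leq r_{g_s}(60e^{-s_j}\rho_j,e^{s_j}\rho_j)\leq r_{g_{s'}}(60e^{-3}\rho_j,e^3\rho_j)\leq r_{g_{s'}}(4\rho_j,8\rho_j)=1, \]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First we check that a metric $g_0$ as in the statement exists. Take a metric which is Euclidean on a ball, with polar coordinates $(r,\vartheta)$. Add to it $K\beta(r)g_{S^{n-1}}$, where $\beta\geq0$ is a bump function supported away from the center and the boundary. Radial segments keep their lengths, so the diameter stays bounded as $K\to\infty$, while the volume tends to infinity. Now rescale.

Let $f_j,R_j$ be given by Proposition \ref{coordinates}, and put $s(x)=(f_j(x))_{j\in\N}$. Apply Proposition \ref{wells} to $g_0$, with a small $\varepsilon'$ in place of $\varepsilon$. Properties (1) and (3) there, together with Proposition \ref{coordinates} and \eqref{chain}, give
\[ \tfrac13\,d(x,y)-5\leq d_{SBM}(g_{s(x)},g_{s(y)})\leq\tfrac12\,d_{RBM}(g_{s(x)},g_{s(y)})\leq d(x,y). \]
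(The first inequality is trivial if $d(x,y)<3$.) Let $\Phi(x)$ be $g_{s(x)}$ rescaled to unit volume. By property (2), the rescaling factors tend to $1$ uniformly in $x$ as $\varepsilon'\to0$. For small $\varepsilon'$, therefore, $\Phi(x)$ lies in $\GM$, its distance function is $\varepsilon$-close to $d_{g_0}$, and the rescaling changes $d_{SBM}$ and $\frac12d_{RBM}$ by at most $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
One direction is Theorem \ref{main}. For the other, note that the three target spaces are separable, since radial functions of domains and metric tensors form separable spaces in the $C^0$-topology. Given a quasi-isometric embedding $\Phi$ of $X$, choose a countable set $X_0\subset X$ with $\Phi(X_0)$ dense in $\Phi(X)$. Then every point of $X$ is within a uniformly bounded distance of $X_0$.
\end{proof}

\section{Proof of Theorem \ref{coarse}}

In this section $M$ is simply connected, $n\geq4$, and $k,\xi,\tau$ are as in Subsection \ref{ss-widths}. Fix distinct good primes $p_1,\ldots,p_N$. For each of them we construct a degenerate metric which obstructs short sweepouts modulo that prime, but not modulo the others. Lengths $L_h$ make sense for any positive semi-definite tensor $h$.

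\begin{prop}\label{tensors}
There are an embedded solid torus $T_0=S^1\times D^{n-1}\subset M$, smooth positive semi-definite symmetric $2$-tensors $h_1,\ldots,h_N$ vanishing on $T_0$, and $\delta>0$, such that the following holds for every $j$, with coefficients in $\F_{p_j}$.
\begin{itemize}
\item[(1)] $\tau(z)=0$ for every $(k-1)$-cycle $z$ in $W_j=\{\gamma\in\Lambda M\mid L_{h_j}(\gamma)<\delta\}$.
\item[(2)] There is a $(k-1)$-cycle $z_j$ in $\Lambda M$ with $\tau(z_j)\neq0$, such that every loop $\gamma$ in its support has $L_{h_i}(\gamma)=0$ for all $i\neq j$. Moreover, each such loop either misses $T_0$ or lies in a circle $S^1\times\{w\}\subset T_0$.
\end{itemize}
\end{prop}

It is enough to find $\delta$ for each $j$ separately. We treat the cases $k\leq n/2$ and $k=n$ in turn.

\subsection{Collapsed spheres: the case $k\leq n/2$}

Let $m_j=\prod_{i\neq j}p_i$. Represent the classes $m_j\xi$ by maps $\sigma_j:S^k\to M$ in general position. Together they form an immersion with at most finitely many transverse double points. Choose $T_0$ disjoint from their images, and put
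\[ A_j=T_0\cup\bigcup_{i\neq j}\sigma_i(S^k). \]
Fix a metric $g$ on $M$ and set $h_j=\chi_jg$, where $\chi_j\geq0$ is a smooth function with zero set $A_j$.

For (2), take a smooth map $S^1\times S^{k-1}\to S^k$ of degree one and compose it with $\sigma_j$. This gives a cycle $z_j$ such that $\tau(z_j)$ is the class of $m_j\xi$, which is non-zero modulo $p_j$. Its loops miss $T_0$ and lie in $A_i$ for every $i\neq j$.

For (1), let $O$ be a compact regular neighbourhood of $A_j$. Since $k\geq2$, the group $H_k(O)=H_k(A_j)$ is generated by the spheres $\sigma_i$ with $i\neq j$. They are null-homologous in $M$ modulo $p_j$. Hence the quotient map $\kappa:M\to M/O$ is injective on $H_k$.

Choose a compact neighbourhood $O'\subset\Int O$ of $A_j$. Let $\eta>0$ be smaller than the injectivity radius of $g$, than $\dist(O',M\setminus O)$ and than $\dist(A_j,M\setminus\Int O')$. The function $\chi_j$ has a positive lower bound on the $\eta$-neighbourhood of $M\setminus\Int O'$. So for small $\delta$, every loop in $W_j$ which meets $M\setminus\Int O'$ has $g$-length less than $\eta$.

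We now deform the map $\kappa\circ e:S^1\times W_j\to M/O$. If $\gamma(0)\notin\Int O'$, move $\gamma(t)$ to $\gamma(0)$ along the shortest geodesic. If $\gamma(0)\in O'$, then $\gamma$ lies in $O$, and we use the constant homotopy. The two prescriptions agree when $\gamma(0)\in\partial O'$, because the geodesics then stay in $O$. The resulting map $(t,\gamma)\mapsto\kappa(\gamma(0))$ does not depend on $t$. Thus $\kappa_*\tau(z)=0$, which proves (1).

\subsection{Twisted solid tori: the case $k=n$}

Identify a closed ball $B\subset M$ with the unit ball of $\C\times\R^{n-2}$. Let $P\subset\R^{n-1}$ be the half-disc $\{(r,y)\mid r\geq0,\ r^2+|y|^2\leq1\}$. We parametrize $B$ by $S^1\times P$ through $(\theta,(r,y))\mapsto(re^{2\pi i\theta},y)$. Choose disjoint closed round discs $D_0,\ldots,D_N\subset\Int P$, and put $T_j=S^1\times D_j$.

Identify each $D_j$, by a translation and a scaling, with the unit disc in $\C\times\R^{n-3}$. Denote its points by $w$ and their $\C$-components by $u$. Let $Q_\alpha$ be the rotation which multiplies $u$ by $e^{2\pi i\alpha}$. For $j\geq1$ define
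\[ h_j=\chi_0(|w|)\,\big|d(Q_{-\theta/p_j}w)\big|^2\quad\text{on } T_j, \]
and $h_j=0$ elsewhere. Here $\chi_0\geq0$ is smooth, equals $1$ on $[0,\frac34]$ and vanishes near $1$. Changing $\theta$ by an integer changes $Q_{-\theta/p_j}w$ by a fixed isometry, so $h_j$ is well defined. The curves $t\mapsto(t,Q_{t/p_j}w)$ have $h_j$-length zero.

\begin{proof}[Proof of (2)]
Let $m=2\prod_{i\neq j}p_i$. For $i\geq1$ with $i\neq j$, the integer $m/p_i$ is even. Since $n-1\geq3$, the loop $t\mapsto Q_{mt/p_i}$ is contractible in $SO(n-1)$. Spreading a null-homotopy over a thin shell around each such $D_i$ (Dirac's belt trick), we get a smooth loop of diffeomorphisms $\psi_t$ of $P$ with $\psi_0={\rm id}$. It equals $Q_{mt/p_i}$ on each such $D_i$, and it is the identity on $D_0$, on $D_j$ and near $\partial P$. For $w\in P$ define a loop in $B$ by
\[ \gamma_w(t)=(mt,\psi_t(w)). \]
For $i\neq j$, this loop either misses $T_i$ or has the form $(mt,Q_{mt/p_i}w)$ in $T_i$. Likewise it either misses $T_0$ or lies in $S^1\times\{w\}\subset T_0$. So it has the properties required in (2).

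Let $c_1$ be the $(n-1)$-chain $w\mapsto\gamma_w$ in $\Lambda M$, and let $c_0$ be the chain of constant loops $w\mapsto\gamma_w(0)$. They agree on the face $r=0$ of $P$. Hence $\partial(c_1-c_0)$ is an $(n-2)$-cycle in the loop space of $E=M\setminus\Int B$. Since $k=n$ and $p_j$ is good, $E$ is $\F_{p_j}$-acyclic. It is also simply connected, so $\Lambda E$ is $\F_{p_j}$-acyclic. Therefore $\partial(c_1-c_0)=\partial c_2$ for a chain $c_2$ in $\Lambda E$. Put $z_j=c_1-c_0-c_2$.

The loops of $c_0$ and $c_2$ clearly have the required properties. We compute $\tau(z_j)$ as a local degree at a point of $\Int T_0$ with $\theta\neq0$. Only $c_1$ contributes, and we find $\tau(z_j)=\pm m[M]$. This is non-zero modulo the odd prime $p_j$.
\end{proof}

\begin{proof}[Proof of (1)]
Write $p=p_j$ and $T(a)=\{|w|\leq a\}\subset T_j$, and take $\delta=\frac1{20}\sin\frac\pi p$. On $T(\frac34)$ we have $(d|w|)^2\leq h_j$. So $|w|$ varies by less than $\delta$ along any loop of $W_j$ which meets $T(\frac12)$.

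Let $W'\subset W_j$ consist of the loops with $\gamma(0)\notin T(\frac38)$. These loops miss $T(\frac14)$. Let $V_\nu\subset W_j$ consist of the loops with $\gamma(0)\in\Int T(\frac12)$ which wind $\nu$ times around $T_j$. By excision,
\[ H_{n-1}(W_j,W')=\bigoplus_{\nu\in\Z}H_{n-1}(V_\nu,V_\nu\cap W'). \]
The map $H_n(M)\to H_n(M,M\setminus T(\frac14))$ is bijective. It thus suffices to show, for each $\nu$, that
\begin{equation}\label{pairs}
e:S^1\times(V_\nu,V_\nu\cap W')\to(M,M\setminus T(\tfrac14))
\end{equation}
kills all classes $[S^1]\times z$ of degree $n$.

Write a loop in $V_\nu$ as $(\theta(0)+\varphi(t),w(t))$, where $\varphi$ is real valued, $\varphi(0)=0$ and $\varphi(1)=\nu$. The path $v(t)=Q_{-\varphi(t)/p}w(t)$ runs from $w(0)$ to $Q_{-\nu/p}w(0)$. Its Euclidean length equals the $h_j$-length of the loop, so it is less than $\delta$.

\medskip
\noindent$\bullet$ {\it Case 1: $p$ does not divide $\nu$.} Then $2|u(0)|\sin\frac\pi p\leq|v(1)-v(0)|<\delta$. Hence $|u(t)|<\frac1{40}+\delta<\frac18$ for all $t$. The map \eqref{pairs} therefore misses an interior point of $T(\frac14)$, and so it is zero on $H_n$.

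\medskip
\noindent$\bullet$ {\it Case 2: $p$ divides $\nu$.} Then $v$ is a closed loop. For $\lambda\in[0,1]$ put
\[ \varphi_\lambda(t)=(1-\lambda)\varphi(t)+\lambda\nu t,\qquad v_\lambda(t)=(1-\lambda)v(t)+\lambda w(0). \]
Along the loops $(\theta(0)+\varphi_\lambda,\,Q_{\varphi_\lambda/p}v_\lambda)$, the function $|w|$ stays within $\delta$ of $|w(0)|$. They define a homotopy of maps of pairs from \eqref{pairs} to $(t,\gamma)\mapsto a_\nu(t,\gamma(0))$, where
\[ a_\nu(t,(\theta,w))=(\theta+\nu t,\,Q_{\nu t/p}w). \]
The group $H_{n-1}(T_j,T_j\setminus T(\frac38))$ is generated by the disc $\{0\}\times D_j$. The map $a_\nu$ sends the product of $S^1$ with this disc onto $T_j$ with degree $\pm\nu$, which is zero modulo $p$.
\end{proof}

This completes the proof of Proposition \ref{tensors}.

\subsection{The metrics and their normalization}

\begin{proof}[Proof of Theorem \ref{coarse}]
Let $(r,\vartheta)$ be polar coordinates on the disc factor of $T_0$. Choose a metric $g_0$ on $M$ which equals $d\theta^2+dr^2+r^2g_{S^{n-2}}$ on $T_0$. Fix a non-zero smooth function $\beta:(0,1)\to[0,1]$ with compact support, and a large constant $K$. For $x\in[0,\infty)^N$ put $\mu=\max_ix_i$ and
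\begin{equation}\label{gx}
g_x=e^{-2\mu}g_0+\sum_{i=1}^Ne^{-2x_i}h_i+\beta(r)\big(dr^2+K^2e^{2\mu/(n-2)}g_{S^{n-2}}\big).
\end{equation}
The last term is supported in $T_0$, and its purpose is to supply volume. Comparing term by term, we get $g_x\leq e^{2|x-y|_\infty}g_y$. Hence
\begin{equation}\label{upper}
\tfrac12\,d_{RBM}(g_x,g_y)\leq|x-y|_\infty.
\end{equation}

Next we estimate the widths. Since $L_{h_j}(\gamma)\leq e^{x_j}\|\gamma\|_{g_x}$ and $\tau$ is injective, part (1) of Proposition \ref{tensors} gives $w_{p_j}(g_x)\geq\delta e^{-x_j}$. Along the loops of the cycle $z_j$ from part (2), all terms of \eqref{gx} vanish except $e^{-2\mu}g_0$ and $e^{-2x_j}h_j$. The support of $z_j$ is compact in $\Lambda M$. So for a constant $C_1$ independent of $x$ and $j$,
\[ \delta e^{-x_j}\leq w_{p_j}(g_x)\leq C_1e^{-x_j}. \]
Applying Proposition \ref{monotone} to each prime, in both directions, we obtain
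\begin{equation}\label{lower}
d_{BM}(g_x,g_y)\geq|x-y|_\infty-\ln(C_1/\delta).
\end{equation}

It remains to normalize. On the connected set $M\setminus\Int T_0$ we have $g_x\leq g_0+\sum h_i$, and radial segments in $T_0$ have length at most $\sqrt2$. Thus $\diam(M,g_x)\leq C_2$, with $C_2$ independent of $x$ and $K$. The volume of $T_0$ equals
\[ \Vol(S^{n-2})\int_0^1\big(e^{-2\mu}+\beta\big)^{1/2}\big(e^{-2\mu-2\mu/(n-2)}r^2+\beta K^2\big)^{(n-2)/2}\,dr. \]
Consequently $c_3K^{n-2}\leq\Vol_{g_x}(M)\leq C_4(K)$ for all $x$, with $c_3>0$ independent of $K$. Fix $K$ so that $c_3K^{n-2}\geq(C_2/100)^n$, and define
\[ \Psi(x)=\Vol_{g_x}(M)^{-2/n}\,g_x. \]
Then $\Psi(x)\in\GM$. The rescaling factors lie between two positive constants, so they change \eqref{upper} and \eqref{lower} only by an additive constant. Together with \eqref{chain}, this proves the theorem.
\end{proof}

\section{Appendix: coordinates on a separable metric space}

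\begin{proof}[Proof of Proposition \ref{coordinates}]
Fix a point $o\in X$ and a dense sequence $(z_i)_{i\geq1}$, and write $|x|=d(x,o)$. For integers $r,i\geq1$ let
\[ A_{r,i}=\big\{x \mid |x|\geq\tfrac32r,\ \ d(x,z_i)<r,\ \ d(x,z_l)\geq r\text{ for all } l<i\big\}. \]
For fixed $r$ these sets cover $\{|x|\geq\frac32r\}$, and each has diameter at most $2r$. Define
\[ f_{r,i}(x)=\max\{0,\ r-1-d(x,A_{r,i})\}, \]
with $f_{r,i}=0$ if $A_{r,i}$ is empty. This is a countable family of $1$-Lipschitz functions, and $0\leq f_{r,i}\leq r$.

To prove (1), fix $x$ and choose $l$ with $d(x,z_l)<1$. If $i>l$, then $d(x,A_{r,i})\geq r-1$. If $r\geq2|x|$, then $d(x,A_{r,i})\geq\frac32r-|x|\geq r$. In both cases $f_{r,i}(x)=0$, and only finitely many pairs $(r,i)$ remain.

To prove (2), let $r=\lfloor d(x,y)/3\rfloor\geq1$ and assume that $|x|\geq|y|$. Then $|x|\geq\frac12d(x,y)\geq\frac32r$, so $x\in A_{r,i}$ for some $i$. Hence $f_{r,i}(x)=r-1\geq\frac13d(x,y)-2$. On the other hand $d(y,A_{r,i})\geq d(x,y)-2r\geq r$, so $f_{r,i}(y)=0$.
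\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Abbondandolo and M. Schwarz, {\it On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. 59 (2006), 254--316; Corrigendum, ibid. 67 (2014), 670--691.

\bibitem{Abo12} M. Abouzaid, {\it Nearby Lagrangians with vanishing Maslov class are homotopy equivalent}, Invent. Math. 189 (2012), 251--313.

\bibitem{Abo15} M. Abouzaid, {\it Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, Eur. Math. Soc., 2015; arXiv:1312.3354.

\bibitem{ASe} M. Abouzaid and P. Seidel, {\it Altering symplectic manifolds by homologous recombination}, arXiv:1007.3281.

\bibitem{Aha} I. Aharoni, {\it Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.

\bibitem{BW} P. Bubenik and A. Wagner, {\it Embeddings of persistence diagrams into Hilbert spaces}, arXiv:1905.05604.

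\bibitem{CHO} K. Cieliebak, N. Hingston and A. Oancea, {\it Loop coproduct in Morse and Floer homology}, arXiv:2008.13168.

\bibitem{CGH} D. Cristofaro-Gardiner and R. Hind, {\it On the large-scale geometry of domains in an exact symplectic 4-manifold}, arXiv:2311.06421.

\bibitem{Deu} A. Deutsch, {\it Torsion phenomena in symplectic capacities via Clarke duality}, arXiv:2611.20238.

\bibitem{FZ} Q. Feng and J. Zhang, {\it Symplectic dynamics via a tube construction}, arXiv:2607.25549.

\bibitem{HZ} R. Hind and J. Zhang, {\it The shape invariant and Banach--Mazur geometry}, arXiv:2611.40449.

\bibitem{KL} N. Kalton and G. Lancien, {\it Best constants for Lipschitz embeddings of metric spaces into $c_0$}, Fund. Math. 199 (2008), 249--272.

\bibitem{KS} Y. Kawamoto and E. Shelukhin, {\it Spectral invariants over the integers}, preprint, 2023.

\bibitem{Kra} T. Kragh, {\it Parametrized ring-spectra and the nearby Lagrangian conjecture}, with an appendix by M. Abouzaid, Geom. Topol. 17 (2013), 639--731.

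\bibitem{LO} J. Latschev and A. Oancea, {\it BV bialgebra structures in Floer theory and string topology}, arXiv:2402.16794.

\bibitem{MV} A. Mitra and \v Z. Virk, {\it The space of persistence diagrams on $n$ points coarsely embeds into Hilbert space}, arXiv:1905.09337.

\bibitem{PS} L. Polterovich and E. Shelukhin, {\it Lagrangian configurations and Hamiltonian maps}, arXiv:2102.06118.

\bibitem{Rit} A. Ritter, {\it Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013), 391--489.

\bibitem{RZ} D. Rosen and J. Zhang, {\it Relative growth rate and contact Banach-Mazur distance}, arXiv:2001.05094.

\bibitem{SW} D. Salamon and J. Weber, {\it Floer homology and the heat flow}, Geom. Funct. Anal. 16 (2006), 1050--1138.

\bibitem{SS} P. Seidel and J. Solomon, {\it Symplectic cohomology and $q$-intersection numbers}, Geom. Funct. Anal. 22 (2012), 443--477.

\bibitem{SZ} V. Stojisavljevi\'c and J. Zhang, {\it Persistence modules, symplectic Banach-Mazur distance and Riemannian metrics}, Internat. J. Math. 32 (2021); arXiv:1810.11151.

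\bibitem{Ush} M. Usher, {\it Symplectic Banach-Mazur distances between subsets of $\C^n$}, arXiv:1811.00734.

\bibitem{Vit} C. Viterbo, {\it Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. 9 (1999), 985--1033.

\bibitem{ZZ} J. Zhang and A. Zhu, {\it Geometry and dynamics on Liouville domains in $T^*\mathbb T^2$}, arXiv:2603.29253.

\end{thebibliography}

\end{document}
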